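\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\al}{\mathcal{AL}}
\newcommand{\cm}{\mathcal{CM}}

\begin{document}

\title[Analytic Campanato Spaces via Localization]{Analytic Campanato Spaces and Composition Operators via Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xiao and Yuan on the M\"obius and Littlewood-Paley descriptions of the analytic Campanato spaces, their position in the Bloch type spaces, and their composition operators. It uses no atoms, preduals or counting functions. The distance formula is obtained as an exact identity, and the composition theorem is extended from $q=2\le p$ to $1<q\le p$. The last criterion of the original statement is false as printed, for every choice of the indices. We show this and prove the correct criterion.
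\end{abstract}

\keywords{Analytic Campanato spaces, Bloch type spaces, composition operators}
\subjclass[2020]{30H10, 30H30, 30H35, 47B33}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}
The Campanato scale measures mean oscillation against a power of arc length. Let $m$ and $A$ be normalized length on the unit circle $\bt$ and normalized area on the unit disk $\bd$. For an arc $I\subseteq\bt$ write $|I|=m(I)$, and let $f_I$ be the mean of $f$ over $I$. Given $1<p<\infty$ and $\eta>0$, the analytic Campanato space $\al_{p,\eta}$ consists of the functions $f$ in the Hardy space $H^p$ with
$$
\|f\|_{p,\eta}=\sup_{I}|I|^{-\eta/p}\|f-f_I\|_{L^p(I)}<\infty .
$$
It is a Morrey space for $\eta<1$, the space $BMOA$ for $\eta=1$, and a Lipschitz space for $1<\eta\le1+p$.

To describe it from inside the disk, put
$$
\begin{cases}
\sigma_w(z)=(w-z)/(1-\bar wz);\\
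S(I)=\{r\zeta:\ \zeta\in I,\ 1-|I|\le r<1\};\\
Gu(\zeta)=\big(\int_0^1|u(r\zeta)|^2(1-r)\rd r\big)^{1/2};\\
[u]_{p,\eta}=\sup_I|I|^{-\eta/p}\|G(u\chi_{S(I)})\|_p,
\end{cases}
$$
and, for $f$ analytic in $\bd$,
$$
\begin{cases}
\|f\|_{p,\eta,\ast}=\sup_{w\in\bd}(1-|w|^2)^{(1-\eta)/p}\|f\circ\sigma_w-f(w)\|_p;\\
\|f\|_{p,\eta,\star}=[f']_{p,\eta};\\
\|f\|_{\cb_\alpha}=\sup_{w\in\bd}(1-|w|^2)^\alpha|f'(w)|.
\end{cases}
$$
Finiteness of the last seminorm defines the Bloch type space $\cb_\alpha$. A positive measure $\mu$ on $\bd$ belongs to $\cm_\eta$ if $\sup_I|I|^{-\eta}\mu(S(I))<\infty$.

\subsection{Overview}
After work on the case $p=2$ in \cite{WX,X,XX}, Xiao and Yuan \cite[Theorem 1]{XY} related these objects for general $p$. (All references to \cite{XY} concern its arXiv text.) We prove their theorem in the following form.

\begin{thm}\label{main}
Let $1<p<\infty$, let $\p$ be an analytic self-map of $\bd$, and let $C_\p f=f\circ\p$.

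{\rm(i)} For $f$ analytic in $\bd$,
$$
\|f\|_{p,\eta}\approx\|f\|_{p,\eta,\ast}\quad(0<\eta<2),\qquad
\|f\|_{p,\eta}\approx\|f\|_{p,\eta,\star}\quad(0<\eta<1+p).
$$
In each case $f\in\al_{p,\eta}$ exactly when the right side is finite.

{\rm(ii)} If $0<\eta\le1+p$ and $\alpha=(p+1-\eta)/p$, then $\al_{p,\eta}\subseteq\cb_\alpha$. If moreover $p=2$ and $f\in\cb_\alpha$, then
\begin{equation}\label{dist}
\inf_{g\in\al_{2,\eta}}\|f-g\|_{\cb_\alpha}
=\inf\big\{\e>0:\ \chi_{\Omega_\e(f)}(1-|z|^2)^{\eta-2}\rd A\in\cm_\eta\big\},
\end{equation}
where $\Omega_\e(f)=\{z\in\bd:(1-|z|^2)^\alpha|f'(z)|\ge\e\}$.

{\rm(iii)} Let $0<\eta,\lambda<2$ and $1<q\le p$. Then $\|C_\p f\|_{q,\lambda,\ast}\lesssim\|f\|_{p,\eta,\ast}$ on $\al_{p,\eta}$ if and only if
\begin{equation}\label{c1}
\sup_{w\in\bd}\frac{(1-|w|^2)^{(1-\lambda)/q}}{(1-|\p(w)|^2)^{(1-\eta)/p}}\|\sigma_{\p(w)}\circ\p\circ\sigma_w\|_q<\infty.
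\end{equation}

{\rm(iv)} Let $0<\eta<1+p$ and $\alpha>0$. Then $\|C_\p f\|_{\cb_\alpha}\lesssim\|f\|_{p,\eta,\star}$ on $\al_{p,\eta}$ if and only if
\begin{equation}\label{c2}
\sup_{w\in\bd}\frac{(1-|w|^2)^\alpha|\p'(w)|}{(1-|\p(w)|^2)^{(p+1-\eta)/p}}<\infty,
\end{equation}
and $\|C_\p f\|_{p,\eta,\star}\lesssim\|f\|_{\cb_\alpha}$ on $\cb_\alpha$ if and only if
\begin{equation}\label{c3}
\big[\p'(1-|\p|^2)^{-\alpha}\big]_{p,\eta}<\infty.
\end{equation}
\end{thm}

This contains every assertion of \cite[Theorem 1]{XY} except one, which is false. In place of \eqref{c3}, that paper has
\begin{equation}\label{printed}
\big[\p'(z)(1-|z|)^{-\alpha}\big]_{p,\eta}<\infty,
\end{equation}
because the last line of its proof evaluates the weight at $z$ instead of $\p(z)$. For $\p(z)=z/2$ and $\alpha\ge1$ the operator is bounded, yet the radial integral in \eqref{printed} diverges. Remark \ref{false} gives a counterexample for each admissible triple $(p,\eta,\alpha)$.

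The argument of \cite{XY} is the only earlier treatment of the whole theorem known to us. The table shows what replaces its main tools.

\begin{center}
\small
\begin{tabular}{|l|p{5cm}|p{5cm}|}
\hline
Part & In \cite{XY} & Here\\ \hline
(i) & Atomic preduals, Poisson extensions of atoms, three ranges of $\eta$ & The product rule for one analytic weight, for all $\eta$ at once\\ \hline
(ii) & A quoted theorem on integral operators and Carleson measures & Orthogonality of a Bergman projection\\ \hline
(iii) & The Nevanlinna counting function and its area formula & A pointwise harmonic majorant\\ \hline
(iv) & A quoted pair of Bloch type functions of joint maximal growth & Rotations of one explicit series\\ \hline
\end{tabular}
\end{center}

Part (ii) needs one further step. The proof in \cite{XY} follows that of Jones' distance theorem (see \cite{GZ,Zh}) and cuts $f'$ off sharply on $\Omega_\e(f)$. It bounds the remainder by $C\e$, so it shows only that the two sides of \eqref{dist} are comparable. A slowly varying cutoff gives the stated equality.

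\medskip
\noindent{\it Notation and classical facts.}
The relation $U\lesssim V$ means $U\le CV$, with $C$ independent of the functions, points and arcs being varied, and $U\approx V$ means $U\lesssim V\lesssim U$. For analytic $f\notin H^p$ we set $\|f\|_p=\|f\|_{p,\eta}=\infty$. We use three groups of textbook facts.

(A) The Littlewood-Paley theorem \cite[Chapter XIV, \S3]{Zy}, on which \cite{XY} also relies: for $1<p<\infty$ and $F$ analytic in $\bd$, one has $\|F-F(0)\|_p\approx\|G(F')\|_p$, the two sides being finite together.

(B) If $F\in H^p$ and $1<p<\infty$, then $|F|^p$ is majorized by the Poisson integral of its boundary values, and
$$
|F(w)|+(1-|w|)|F'(w)|\lesssim(1-|w|)^{-1/p}\|F\|_p .
$$

(C) (See \cite[Chapters 3 and 4]{Zhu}.) Let $\mathrm{d}A_1=(1-|z|^2)\rd A$. The operator
$$
Pv(z)=2\int_\bd\frac{v(w)}{(1-\bar wz)^3}\rd A_1(w)
$$
is an orthogonal projection on $L^2(A_1)$ and reproduces the analytic functions in $L^1(A_1)$. For $t>-1$ and $c>0$,
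\begin{equation}\label{FR}
\int_\bd\frac{(1-|w|^2)^t}{|1-\bar wz|^{2+t+c}}\rd A(w)\lesssim(1-|z|^2)^{-c}.
\end{equation}

Throughout the paper, $s=(\eta-1)/p$.

\section{Analytic localizations of Campanato functions}\label{s2}

\subsection{Description via M\"obius maps}
Let $1<p<\infty$ and $0<\eta\le1+p$, so that $-1<s\le1$. Put $N=2/p$ if $\eta<2$, and $N=2$ otherwise. We can then fix $\theta$ with
\begin{equation}\label{theta}
\max\{0,s\}<\theta<N-1/p,\qquad\text{and}\quad\theta<\min\{1,1+s\}\ \text{ if }s<1 .
\end{equation}
Write $w\in\bd$ as $w=(1-\delta)\zeta_w$, where $0<\delta\le1$ and $\zeta_w\in\bt$. For $f$ analytic in $\bd$ we localize both $f$ and $f'$ by the weight
$$
k_w(z)=\Big(\frac{1-|w|^2}{1-\bar wz}\Big)^N.
$$
That is, we set
\begin{align*}
F_w&=(f-f(w))k_w, & X(f)&=\sup_{w\in\bd}\delta^{-\eta/p}\|F_w\|_p,\\
U_w(z)&=\int_0^zf'(\xi)k_w(\xi)\rd\xi, & Y(f)&=\sup_{w\in\bd}\delta^{-\eta/p}\|U_w\|_p .
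\end{align*}
We shall see that $X$ measures mean oscillation, that $Y$ measures the Littlewood-Paley form, and that $F_w-U_w$ is controlled by a Bloch type seminorm. That seminorm is dominated by both $X$ and $Y$: since $F_w'(w)=U_w'(w)=f'(w)$, fact (B) gives
\begin{equation}\label{bloch}
\|f\|_{\cb_{1-s}}\lesssim\min\{X(f),Y(f)\}.
\end{equation}

With $d(\zeta)=\delta+|\zeta-\zeta_w|$ for $\zeta\in\bt$, we have the elementary estimates
\begin{equation}\label{geo}
|1-\bar wr\zeta|\approx1-r+d(\zeta)\quad(0\le r\le1),\qquad
\int_\bt\Big(\frac\delta d\Big)^c\rd m\lesssim\delta\quad(c>1).
\end{equation}
In particular $\|k_w\|_p\lesssim\delta^{1/p}$. Let $I_j$ be the arc centered at $\zeta_w$ with $|I_j|=\min\{1,2^j\delta\}$, where $j$ runs from $0$ to the first index with $I_j=\bt$. Every arc occurs as $I_0$ for some $w$. By \eqref{geo}, $|1-\bar wz|$ is comparable to $\delta$ on $S(I_0)$ and to $2^j\delta$ on $S(I_j)\setminus S(I_{j-1})$. Hence
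\begin{equation}\label{boxes}
\chi_{S(I_0)}\lesssim|k_w|\lesssim\sum_j2^{-jN}\chi_{S(I_j)}\quad\text{on }\bd,
\end{equation}
and the same holds on $\bt$ with $I_j$ in place of $S(I_j)$.

The first comparison is the usual telescoping of means from the theory of $BMO$ (cf. \cite{FS,XY}).

\begin{thm}\label{tX}
If $0<\eta\le1+p$, then $X(f)\approx\|f\|_{p,\eta}$. If $\eta<2$, then also $X(f)\approx\|f\|_{p,\eta,\ast}$.
\end{thm}

\begin{proof}
Taking $w=0$ shows that all three quantities are infinite unless $f\in H^p$. So let $f\in H^p$. By \eqref{boxes},
$$
\|f-f_{I_0}\|_{L^p(I_0)}\le2\|f-f(w)\|_{L^p(I_0)}\lesssim\|F_w\|_p,
$$
and thus $\|f\|_{p,\eta}\lesssim X(f)$.

Conversely, let $\|f\|_{p,\eta}\le1$. H\"older's inequality gives
$$
|f_{I_j}-f_{I_{j-1}}|\le|I_{j-1}|^{-1/p}|I_j|^{\eta/p}\lesssim2^{j\theta}\delta^s .
$$
Summing, we get $|f_{I_j}-f_{I_0}|\lesssim2^{j\theta}\delta^s$, and therefore
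$$
\|f-f_{I_0}\|_{L^p(I_j)}\lesssim2^{j(\theta+1/p)}\delta^{\eta/p}.
$$
As $N>\theta+1/p$, \eqref{boxes} shows that $H=(f-f_{I_0})k_w$ satisfies $\|H\|_p\lesssim\delta^{\eta/p}$. Now $F_w=H-H(w)k_w$, and $|H(w)|\,\|k_w\|_p\lesssim\|H\|_p$ by (B). Hence $X(f)\lesssim1$.

If $\eta<2$, then $|k_w|^p=(1-|w|^2)|\sigma_w'|$. A change of variable gives
$$
\|F_w\|_p^p=(1-|w|^2)\|f\circ\sigma_w-f(w)\|_p^p,
$$
which proves the last assertion.
\end{proof}

\subsection{Description via Littlewood-Paley forms}
The next lemma takes the place of atomic duality. Its first step is an estimate of Holland-Walsh type (cf. \cite{HW,RT}).

\begin{lem}\label{key}
If $0<\eta<1+p$, then $\|F_w-U_w\|_p\lesssim\delta^{\eta/p}\|f\|_{\cb_{1-s}}$.
\end{lem}

\begin{proof}
Assume $\|f\|_{\cb_{1-s}}\le1$, and let $z=(1-y)\zeta$ with $0<y\le1$ and $\zeta\in\bt$. For $0<t<1$, the distance from $tz+(1-t)w$ to $\bt$ is at least $ty+(1-t)\delta$. By \eqref{theta}, the numbers $\theta-1$ and $s-\theta$ lie in $(-1,0)$, and their sum is $s-1$. Integrating $f'$ from $w$ to $z$ therefore gives
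\begin{align*}
|f(z)-f(w)|&\le|z-w|\int_0^1(ty)^{\theta-1}\big((1-t)\delta\big)^{s-\theta}\rd t\\
&\lesssim|z-w|\,y^{\theta-1}\delta^{s-\theta}.
\end{align*}
Put $V=F_w-U_w$. Then $V(0)=(f(0)-f(w))k_w(0)$ and, by the product rule,
$$
V'(z)=(f(z)-f(w))\frac{N\bar w\,k_w(z)}{1-\bar wz}.
$$
Using $|z-w|\le|1-\bar wz|$ and \eqref{geo}, we obtain
$$
|V(0)|\lesssim\delta^{s-\theta+N},\qquad
|V'(z)|\lesssim\delta^{s-\theta+N}\frac{y^{\theta-1}}{(y+d(\zeta))^N}.
$$
Since $0<\theta<N$ and $d\le3$, integration along the radius yields
$$
\sup_{0\le r<1}|V(r\zeta)|
\lesssim\delta^{s-\theta+N}\Big(1+\int_0^\infty\frac{y^{\theta-1}\rd y}{(y+d(\zeta))^N}\Big)
\lesssim\delta^s\Big(\frac{\delta}{d(\zeta)}\Big)^{N-\theta}.
$$
Finally $(N-\theta)p>1$, so \eqref{geo} gives $\|V\|_p\lesssim\delta^{s+1/p}=\delta^{\eta/p}$.
\end{proof}

Together with Theorem \ref{tX}, the following proves Theorem \ref{main} (i).

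\begin{thm}\label{tY}
If $0<\eta<1+p$, then $X(f)\approx Y(f)\approx\|f\|_{p,\eta,\star}$.
\end{thm}

\begin{proof}
The first equivalence follows from Lemma \ref{key}, \eqref{bloch} and the triangle inequality. For the second, (A) gives $\|U_w\|_p\approx\|G(f'k_w)\|_p$. By \eqref{boxes} and $N>\eta/p$,
\begin{align*}
\|G(f'\chi_{S(I_0)})\|_p&\lesssim\|G(f'k_w)\|_p\\
&\lesssim\sum_j2^{-jN}(2^j\delta)^{\eta/p}\|f\|_{p,\eta,\star}
\lesssim\delta^{\eta/p}\|f\|_{p,\eta,\star}.
\end{align*}
Divide by $\delta^{\eta/p}$ and take the supremum over $w$.
\end{proof}

\section{Campanato approximation in Bloch type spaces}\label{s3}

The inclusion in Theorem \ref{main} (ii), with the endpoint $\eta=1+p$, follows at once from \eqref{bloch} and Theorem \ref{tX}. It remains to prove \eqref{dist}. In this section $p=2$, $0<\eta\le3$ and $\alpha=(3-\eta)/2$.

\subsection{Sets carrying Carleson measures}
Part (i), written in polar coordinates, says that for analytic $g$ and $\eta<3$,
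\begin{equation}\label{carl}
g\in\al_{2,\eta}\iff|g'|^2\rd A_1\in\cm_\eta .
\end{equation}
(The Jacobian $r$ is harmless, since $g'$ is bounded near $0$.) Call a Borel set $E\subseteq\bd$ \emph{thin} if
$$
\mathrm{d}\mu_E:=\chi_E(1-|z|^2)^{\eta-2}\rd A=\chi_E(1-|z|^2)^{-2\alpha}\rd A_1\in\cm_\eta .
$$
We test measures on the sets $Q(\zeta,t)=\{z\in\bd:|z-\zeta|<t\}$, $\zeta\in\bt$. Membership of $\mu$ in $\cm_\eta$ is equivalent to $\mu(Q(\zeta,t))\lesssim t^\eta$ for all $\zeta$ and $0<t\le2$, and this bound then holds for all $t>0$.

\begin{lem}\label{proj}
Let $0<\eta\le1$. If $E$ is thin and $v$ is measurable with $|v(z)|\lesssim(1-|z|^2)^{-\alpha}\chi_E(z)$, then $|Pv|^2\rd A_1\in\cm_\eta$.
\end{lem}

\begin{proof}
Here $1\le\alpha<3/2$, so $v\in L^1(A_1)$. Fix $Q=Q(\zeta,t)$ with $t\le2$, and put $v_1=v\chi_{Q(\zeta,2t)}$ and $v_2=v-v_1$. By orthogonality,
$$
\int_\bd|Pv_1|^2\rd A_1\le\int_\bd|v_1|^2\rd A_1\lesssim\mu_E(Q(\zeta,2t))\lesssim t^\eta .
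$$
If $z\in Q$ and $w\in\bd\setminus Q(\zeta,2t)$, then $|1-\bar wz|\approx|\zeta-w|$. This applies in particular to the point $a=(1-t/2)\zeta$ of $Q$. So \eqref{FR} gives
$$
|Pv_2(z)|\lesssim\int_\bd\frac{(1-|w|^2)^{1-\alpha}}{|1-\bar wa|^3}\rd A(w)\lesssim t^{-\alpha}\qquad(z\in Q).
$$
Hence $\int_Q|Pv_2|^2\rd A_1\lesssim t^{3-2\alpha}=t^\eta$.
\end{proof}

Let $\beta(z,w)=\tanh^{-1}|\sigma_w(z)|$ be the hyperbolic distance, $D(z,r)$ its open disks, and $\mathrm{d}\tau=(1-|z|^2)^{-2}\rd A$ the M\"obius invariant area. The distance to the empty set is $\infty$. Enlarging level sets in this metric is a known device (cf. \cite{SS}).

\begin{lem}\label{nbhd}
Let $0<\eta\le1$ and $f\in\cb_\alpha$, and let $\Omega_\e(f)$ be thin. Then for $\e'>\e$ and $R>0$ the set $E=\{z:\beta(z,\Omega_{\e'}(f))<R\}$ is thin.
\end{lem}

\begin{proof}
Constants here may depend on $f,\e,\e',R$. Write $\Omega=\Omega_\e(f)$. By Cauchy's estimate for $f''$, the gradient of $(1-|z|^2)^\alpha f'(z)$ is $O((1-|z|^2)^{-1})$, so this function is Lipschitz with respect to $\beta$. Hence there is $r>0$ with $D(a,r)\subseteq\Omega$ for all $a\in\Omega_{\e'}(f)$. It follows that
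$$
\tau\big(\Omega\cap D(z,R+r)\big)\ge\tau(D(0,r))\qquad(z\in E).
$$
For $w\in D(z,R+r)$ we have $1-|w|\approx1-|z|$ and $|z-w|\lesssim1-|z|$. In particular, $z\in Q(\zeta,t)$ forces $w\in Q(\zeta,Ct)$. By Fubini's theorem,
\begin{align*}
\mu_E(Q(\zeta,t))&=\int_{E\cap Q(\zeta,t)}(1-|z|^2)^\eta\rd\tau(z)\\
&\lesssim\int_{Q(\zeta,t)}\mu_\Omega(D(z,R+r))\rd\tau(z)\\
&\le\tau(D(0,R+r))\,\mu_\Omega(Q(\zeta,Ct))\lesssim t^\eta .\qedhere
\end{align*}
\end{proof}

\subsection{The exact distance}
As in \cite{GZ,Zh,XY}, the approximant is a projection of a piece of $f'$. We choose a cutoff that nearly commutes with $P$. The control of such commutators by hyperbolic oscillation is familiar from \cite{BBCZ}.

\begin{thm}
Formula \eqref{dist} holds for $0<\eta\le3$ and $f\in\cb_\alpha$.
\end{thm}

\begin{proof}
If $\eta>1$, then $\bd$ itself is thin. Moreover $f\in\al_{2,\eta}$, by \eqref{carl} when $\eta<3$ and because $f'$ is bounded when $\eta=3$. Both sides of \eqref{dist} then vanish. So let $\eta\le1$.

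If $g\in\al_{2,\eta}$ and $c=\e-\|f-g\|_{\cb_\alpha}>0$, then $(1-|z|^2)^\alpha|g'(z)|\ge c$ on $\Omega_\e(f)$. Thus $\mathrm{d}\mu_{\Omega_\e(f)}\le c^{-2}|g'|^2\rd A_1$, and $\Omega_\e(f)$ is thin by \eqref{carl}. This proves ``$\ge$'' in \eqref{dist}, just as in \cite{XY}.

Conversely, let $\Omega_\e(f)$ be thin, $\e'>\e$ and $R>0$. Define
$$
\rho(z)=\max\big\{0,\,1-R^{-1}\beta(z,\Omega_{\e'}(f))\big\},
$$
and let $g$ be a primitive of $P(\rho f')$. By Lemmas \ref{proj} and \ref{nbhd} and \eqref{carl}, $g\in\al_{2,\eta}$. Since $Pf'=f'$,
$$
f'(z)-g'(z)=(1-\rho(z))f'(z)+2\int_\bd\frac{(\rho(z)-\rho(w))f'(w)}{(1-\bar wz)^3}\rd A_1(w).
$$
The first term has modulus at most $\e'(1-|z|^2)^{-\alpha}$, because $0\le\rho\le1$ and $\rho=1$ on $\Omega_{\e'}(f)$. In the second,
\begin{align*}
R\,|\rho(z)-\rho(w)|\le\beta(z,w)&\lesssim(1-|\sigma_w(z)|^2)^{-1/4}\\
&=\frac{|1-\bar wz|^{1/2}}{(1-|z|^2)^{1/4}(1-|w|^2)^{1/4}}.
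\end{align*}
Applying \eqref{FR} with $t=3/4-\alpha$ and $c=\alpha-1/4$, we get
$$
\|f-g\|_{\cb_\alpha}\le\e'+CR^{-1}\|f\|_{\cb_\alpha},
$$
where $C$ depends only on $\eta$. Let $R\to\infty$ and $\e'\to\e$.
\end{proof}

\section{Bounded composition operators}\label{s4}

\subsection{From one Campanato space to another}
For $q=2$ the next inequality is due to Laitila \cite[Proposition 2.3]{L}. In \cite{XY} counting functions give it for $q\ge2$, with the larger factor $\|\psi\|_q^{2/q}$.

\begin{lem}\label{sub}
Let $1<q<\infty$, $g\in H^q$, and let $\psi$ be an analytic self-map of $\bd$. If $g(0)=\psi(0)=0$, then $\|g\circ\psi\|_q\le C_q\|g\|_q\|\psi\|_q$.
\end{lem}

\begin{proof}
Assume $\|g\|_q=1$. The Poisson integral of $|g|^q$ has the form
$$
u(r\zeta)=\sum_{n\in\mathbb Z}c_nr^{|n|}\zeta^n,\qquad|c_n|\le1,
$$
and (B), applied to $g(z)/z$, gives $|g(z)|^q\le|z|^qu(z)$. Let $M=\lceil q\rceil$, and let $v$ be the part of the series with $|n|\ge M$. Then $v$ is real and harmonic, and $v(0)=0$.

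For $|z|\le1/2$ we have $u\le3$ and $|v|\le4|z|^M\le4|z|^q$. For $|z|>1/2$ we have $|g|^q-v\le u-v\le2M$. Consequently
$$
|g(z)|^q\le v(z)+C|z|^q\quad\text{on }\bd,\qquad C=\max\{7,2^{q+1}M\}.
$$
Substitute $z=\psi(r\zeta)$ and integrate over $\zeta\in\bt$. The harmonic function $v\circ\psi$ has mean $v(0)=0$, so letting $r\to1$ finishes the proof.
\end{proof}

As is customary for $BMOA$, we test on the M\"obius maps themselves.

\begin{lem}\label{test}
Let $1<p<\infty$, $0<\eta<1+p$ and $f_b=(1-|b|^2)^s\sigma_b$. Then $\sup_{b\in\bd}\|f_b\|_{p,\eta}<\infty$.
\end{lem}

\begin{proof}
Put $t=1-|b|$. On $\bt$ we have $|\sigma_b'|\le2/t$ and $|\sigma_b(\zeta)-b|=(1-|b|^2)/|1-\bar b\zeta|$. The latter gives $\|\sigma_b-b\|_p^p\lesssim t$, by \eqref{geo}. These two bounds show that
\[
\int_I|\sigma_b-(\sigma_b)_I|^p\rd m\lesssim t\min\{(|I|/t)^{1+p},1\}\le t^{1-\eta}|I|^\eta .\qedhere
\]
\end{proof}

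\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
We use the factorization employed in \cite{XX,XY}. With $b=\p(w)$ and $\psi_w=\sigma_b\circ\p\circ\sigma_w$,
$$
f\circ\p\circ\sigma_w-f(b)=(f\circ\sigma_b-f(b))\circ\psi_w .
$$
By Lemma \ref{sub} and $q\le p$, the $H^q$ norm of this function is at most
$$
C_q(1-|b|^2)^s\|\psi_w\|_q\|f\|_{p,\eta,\ast}.
$$
So \eqref{c1} is sufficient. For $f=f_b$ the same function equals $(1-|b|^2)^s\psi_w$, and $\|f_b\|_{p,\eta,\ast}\lesssim1$ by Lemma \ref{test} and part (i). So \eqref{c1} is necessary.
\end{proof}

\subsection{To and from Bloch type spaces}
The argument in \cite{XY} uses two functions of Ramey-Ullrich type \cite{RU}, whose derivatives are never small together. A lower bound on average is enough, an idea that appears with random series in \cite{D}. Here we need only rotations and Cauchy's estimate.

\begin{lem}\label{lac}
For $\alpha>0$, the function $h_\alpha(z)=\sum_{k\ge0}2^{k(\alpha-1)}z^{2^k}$ belongs to $\cb_\alpha$, and
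$$
\int_\bt|h_\alpha'(\xi z)|\rd m(\xi)\gtrsim(1-|z|^2)^{-\alpha}\qquad(z\in\bd).
$$
\end{lem}

\begin{proof}
Let $r=|z|$. Comparing the $k$th term with the block $2^{k-1}<n\le2^k$ gives
$$
|h_\alpha'(z)|\le\sum_{k\ge0}2^{k\alpha}r^{2^k-1}\lesssim\sum_{n\ge1}n^{\alpha-1}r^{n-1}\lesssim(1-r)^{-\alpha}.
$$
Now choose $n=2^k$ with $n\le(1-r)^{-1}<2n$. The integral dominates each Fourier coefficient of $\xi\mapsto h_\alpha'(\xi z)$, so it is at least $n^\alpha r^{n-1}\ge n^\alpha/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iv)}]
By \eqref{bloch} and Theorem \ref{tY}, $\|f\|_{\cb_{1-s}}\lesssim\|f\|_{p,\eta,\star}$. The chain rule then shows that \eqref{c2} is sufficient. It is necessary because $\|f_b\|_{p,\eta,\star}\lesssim1$, by Lemma \ref{test} and part (i), while for $b=\p(w)$,
$$
|(f_b\circ\p)'(w)|=(1-|\p(w)|^2)^{s-1}|\p'(w)|.
$$

Likewise \eqref{c3} is sufficient, since $|(f\circ\p)'|\le\|f\|_{\cb_\alpha}|\p'|(1-|\p|^2)^{-\alpha}$. For necessity, let $g_\xi(z)=h_\alpha(\xi z)$, $\xi\in\bt$. Lemma \ref{lac} gives, pointwise on $\bd$,
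$$
|\p'|(1-|\p|^2)^{-\alpha}\lesssim\int_\bt|(g_\xi\circ\p)'|\rd m(\xi).
$$
Minkowski's integral inequality, first in $L^2$ and then in $L^p$, and the assumed bound for $C_\p$ yield
\[
\big[\p'(1-|\p|^2)^{-\alpha}\big]_{p,\eta}\lesssim\int_\bt\|C_\p g_\xi\|_{p,\eta,\star}\rd m(\xi)\lesssim\|h_\alpha\|_{\cb_\alpha}<\infty .\qedhere
\]
\end{proof}

\begin{rem}\label{false}
The printed condition \eqref{printed} implies \eqref{c3}, because the Schwarz-Pick lemma gives $1-|z|\lesssim1-|\p(z)|$. It is therefore sufficient for boundedness. We show that it is not necessary, whatever the indices $1<p<\infty$, $0<\eta<1+p$ and $\alpha>0$.

Put $\nu=\max\{0,s\}$, choose $\gamma$ with $\nu<\gamma<\min\{1,\nu+\alpha\}$, and let
$$
\p(z)=c\,h_{1-\gamma}(z)=c\sum_{k\ge0}2^{-k\gamma}z^{2^k},
$$
where $c>0$ is so small that $|\p|\le1/2$. Since $\p\in\cb_{1-\gamma}$, we have $G(\p'\chi_{S(I)})\lesssim|I|^\gamma\chi_I$. As $\gamma>s$, condition \eqref{c3} holds and $C_\p$ is bounded.

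Suppose that \eqref{printed} also holds, and set
$$
G_n(\zeta)=\Big(\int_{1-1/n}^1|\p'(r\zeta)|^2(1-r)^{1-2\alpha}\rd r\Big)^{1/2}.
$$
Taking $I=\bt$ gives $\|G_n\|_p\lesssim1$, and dividing $\bt$ into $n$ equal arcs gives $\|G_n\|_p\lesssim n^{-s}$. Thus $\|G_n\|_p\lesssim n^{-\nu}$. By the Cauchy-Schwarz inequality,
$$
\big|\p(\zeta)-\p\big((1-1/n)\zeta\big)\big|\lesssim n^{-\alpha}G_n(\zeta).
$$
For $n=2^k$, the $n$th Fourier coefficient of the difference on the left is at least $c(1-1/e)n^{-\gamma}$. Hence $n^{-\gamma}\lesssim n^{-\alpha-\nu}$ for all such $n$, contradicting $\gamma<\nu+\alpha$.
\end{rem}

\end{document}
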